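\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\CL}{\mathcal L}
\newcommand{\bt}{{\bf t}}
\newcommand{\be}{{\bf e}}
\newcommand{\bv}{{\bf V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\epf}{\hfill$\square$\par\medskip}

\title{The least genus of a theta-function\\ approximating a tau-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the logarithm of every KdV tau-function agrees through weight $m$, modulo quadratic terms, with the logarithm of the theta-function of a \emph{smooth} hyperelliptic curve of genus at most $\lfloor (m-1)/2\rfloor$, and that this bound is sharp. For the Boussinesq hierarchy the sharp bound is $m-2$, and for the KP hierarchy it is $m^2/8+O(m)$. For the $n$-th Gelfand--Dickey hierarchy, genus $nm/3+n^2$ suffices. For generic tau-functions of all these hierarchies we find the least genus exactly. As an example we approximate the Witten--Kontsevich tau-function through weight 11 with a curve of genus 3.
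\end{abstract}

\section{Introduction}

Let $\bt=(t_1,t_2,\dots)$, where $t_i$ has weight $i$, and put $\partial_i=\partial/\partial t_i$. For $f\in\CC[[\bt]]$ let $[f]_m$ be the sum of its terms of weight at most $m$. We always take $m\geq3$.

Fix $n\in\{2,3,\dots,\infty\}$. For $n=\infty$ a \emph{tau-function} is a tau-function $\tau\in\CC[[\bt]]$ of the KP hierarchy with $\tau(0)=1$. For finite $n$ we also require $\partial_n\log\tau,\ \partial_{2n}\log\tau,\dots$ to be constant. This gives the Gelfand--Dickey hierarchy with Lax operator of order $n$, that is, KdV for $n=2$ and Boussinesq for $n=3$. Put
$$
f_{rs}=\partial_1^r\partial_s\log\tau(0).
$$
The \emph{jet} of $\tau$ is the vector $J$ of all $f_{rs}$ with $r\geq1$, $1\leq s<n$, $r+s\leq m$. It can be prescribed arbitrarily, and it determines $[\log\tau]_m$ up to linear terms \cite{Di}. The number of its components with $r\geq 2$ is
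\begin{equation}\label{d}
d=(n-1)\Big(m-1-\frac n2\Big)\quad(n\leq m),\qquad d=\frac{(m-1)(m-2)}2\quad(n=\infty).
\end{equation}

\emph{Spectral data} of genus $g$ consist of a smooth compact curve $C$ of genus $g$ with a canonical basis of cycles, a point $P\in C$, a local parameter $z$ at $P$, and a vector $\be\in\CC^g$ with $\theta(\be)\neq0$. For finite $n$ the function $z^{-n}$ must extend to $C$ with $P$ as its only pole. Thus for $n=2$ the curve is hyperelliptic. Write the Abel map near $P$ as $\sum\bv^{(i)}z^i/i$, and the normalized bidifferential as $\big((z-z')^{-2}+\sum\gamma_{ij}z^{i-1}z'^{j-1}\big)dz\,dz'$. Then \cite{Kr,SW,HB}
\begin{equation}\label{tauC}
\tau_C(\bt)=e^{\frac12\sum\gamma_{ij}t_it_j}\,\frac{\theta\big(\be+\sum t_i\bv^{(i)}\big)}{\theta(\be)}
\end{equation}
is a tau-function; for $g=0$ we put $\theta=1$. The data \emph{approximate $\tau$ to order $m$} if
$$
\Big[\log\tau(\bt)-\log\theta\Big(\be+\sum t_i\bv^{(i)}\Big)\Big]_m
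$$
is a polynomial of degree at most two. Let $g_n(\tau,m)$ be the least genus of such data, and let $g_n(m)=\sup_\tau g_n(\tau,m)$.

Dubrovin \cite{Du} approximated every KdV tau-function to order $m$ using a possibly singular curve of genus at most $\lfloor m/2\rfloor$. Our first result removes the singular curves and gives the optimal bound.

\begin{theorem}\label{T1}
For every $m\geq3$,
$$
g_2(m)=\Big\lfloor\frac{m-1}2\Big\rfloor,\qquad g_3(m)=m-2 .
$$
\end{theorem}

Most tau-functions need only about two thirds of this genus. A statement holds for \emph{generic} $\tau$ if it holds whenever the jet lies outside a proper algebraic subset.

\begin{theorem}\label{T2}
For generic $\tau$,
$$
g_n(\tau,m)=\Big\lceil\frac{(n-1)(2m-n-2)}6\Big\rceil\quad(n<\infty,\ m\geq n+3),
$$
$$
g_\infty(\tau,m)=\Big\lceil\frac{(m-1)(m-2)}8\Big\rceil\quad(m\geq4).
$$
In particular, for KdV the generic least genus is $\lfloor m/3\rfloor$.
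\end{theorem}

The factor $3/2$ between the worst and the generic case does not persist for larger $n$.

\begin{theorem}\label{T3}
For every $m\geq3$,
$$
g_\infty(m)\leq\frac{m^2}8+\frac{9m}2,\qquad\qquad g_n(m)\leq\frac{nm}3+n^2\quad(4\leq n<\infty).
$$
Hence, by Theorem \ref{T2}, $g_\infty(m)=m^2/8+O(m)$.
\end{theorem}

The lower bounds in these theorems allow arbitrary quadratic terms. The upper bounds are proved in a stronger form: $\tau$ and $\tau_C$ have the same jet. With a larger genus the quadratic terms can be dropped, and one curve serves all tau-functions.

\begin{theorem}\label{T4}
For given $n$ and $m$ one can fix $C$, $P$, $z$ and the basis of cycles so that for every tau-function
$$
\Big[\log\tau(\bt)-\log\theta\Big(\be+\sum\sigma^it_i\bv^{(i)}\Big)\Big]_m
$$
has degree at most one, for suitable $\be$ and $\sigma\neq0$. The genus of $C$ is at most $(n-1)(m+n)$ for finite $n$, and at most $m^2-1$ for KP.
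\end{theorem}

\begin{remark}\rm
The closest result after \cite{Du} is due to Zhou \cite[Theorem 2]{Zh}. He extends Dubrovin's theorem to finite $n$ with curves of genus up to $\frac{n(n-1)}2\lfloor\frac{m+n-2}n\rfloor$, which is about $(n-1)m/2$. Both authors truncate a matrix resolvent. Theorem \ref{T1} shows that this rate is optimal for $n=2,3$, and Theorem \ref{T3} improves it for every $n\geq4$. Finite-gap solutions with prescribed jets, for KdV and related systems, are also constructed by Quaschner and Steneker \cite{QS}.
\end{remark}

\begin{remark}\rm
We build the curves by attaching thin handles to spheres. Such expansions are classical \cite{Fay}; see \cite{TZ} for the Szeg\H o kernel and \cite{Du04} for KP solutions of small amplitude. We prove the version we need. The cutting argument in the proof of Theorem \ref{T2} is the method of Dumnicki \cite{Dum} and Draisma \cite{Dr}.
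\end{remark}

We do not determine $g_n(m)$ exactly for $n\geq4$. For fixed finite $n$ the limit points of $g_n(m)/m$ lie between $(n-1)/3$ and $n/3$, and for KP the term linear in $m$ remains open.

\section{Proofs}

We first recall some standard facts \cite{SW,HB,Fay}. Put $[z]=(z,z^2/2,z^3/3,\dots)$. The \emph{kernel} of a KP tau-function is
\begin{equation}\label{K}
K(x,y)=\frac{\tau([1/y]-[1/x])}{x-y}=\frac1{x-y}+\sum_{i,j\geq0}\frac{A_{ij}}{x^{i+1}y^{j+1}} .
\end{equation}
The numbers $A_{ij}$, of weight $i+j+1$, are free affine coordinates on the big cell of the Sato Grassmannian. Up to sign they are the coefficients of the hook Schur functions in $\tau$, and their minors are the other Schur coefficients. The tau-function belongs to the $n$-th hierarchy if and only if the span of the series
$$
\psi_j(k)=k^j-\sum_iA_{ij}k^{-i-1},\qquad j\geq0,
$$
is invariant under multiplication by $k^n$.

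Regard $A$ as the functional $\langle A,p^iq^j\rangle=A_{ij}$ on $\CC[p,q]$. The soliton $1+a\big(e^{\sum t_i(q^i-p^i)}-1\big)/(q-p)$ has $A_{ij}=ap^iq^j$. Hence in general
\begin{equation}\label{lin}
\partial_{i_1}\cdots\partial_{i_r}\log\tau(0)=\Big\langle A,\ \frac{\prod_\nu(q^{i_\nu}-p^{i_\nu})}{q-p}\Big\rangle+\dots,
\end{equation}
where the dots are nonlinear terms in the $A_{ij}$ of the same total weight. The polynomial corresponding to $f_{rs}$ is $F_{rs}=(q-p)^{r-1}(q^s-p^s)$. It vanishes to order exactly $r$ on the diagonal. So the $F_{rs}$ with $r+s=w$, $r\geq r_0$ form a basis of the forms of degree $w-1$ divisible by $(q-p)^{r_0}$. In particular the $f_{rs}$, $r\geq0$, and the $A_{ij}$ determine each other up to any given weight. For finite $n$ put $\rho=e^{2\pi\sqrt{-1}/n}$. Then
\begin{equation}\label{lines}
\text{the $F_{rs}$ with $r\geq1$, $s<n$ are linearly independent on }\bigcup_{0<l<n}\{q=\rho^lp\},
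\end{equation}
because a homogeneous combination of them is a power of $q-p$ times a form of degree at most $n-2$.

The vectors $\be$ correspond to line bundles $\CL$ of degree $g-1$ without sections. The kernel of $\tau_C$ is the Szeg\H o kernel of $\CL$ in the coordinate $k=1/z$: as a function of $x$ it is the section of $\CL$ with a single simple pole at $y$, of residue 1. Here sections regular at $P$ are represented by series $O(1/k)$. Changing the trivialization near $P$ amounts to adding linear terms to $\log\tau_C$. Expansion in $y$ shows that the $\psi_j$ are sections of $\CL$ regular away from $P$.

Consider a change of parameter
\begin{equation}\label{change}
z=\tilde z+c\,\tilde z^{\,w+1}+\dots,\qquad w\geq2 .
\end{equation}
It adds to $\bv^{(i)}$ a combination of the $\bv^{(j)}$ with $j\leq i-w$, and in particular adds $(w+1)c\bv^{(1)}$ to $\bv^{(w+1)}$. It preserves the $\gamma_{ij}$ with $i+j<w$ and adds $(w-1)c$ to $\gamma_{1,w-1}$. So by changing the parameter we can give finitely many $f_{1s}$ any values.

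A solution of a holomorphic system of equations is \emph{regular} if the differential there is surjective. Regular solutions survive uniformly small perturbations of the system.

\begin{lemma}\label{scale}
If the jet has a regular zero in a holomorphic family of spectral data of genus $g$, then every jet is attained in genus $g$.
\end{lemma}

{\it Proof.} The attained jets contain a neighbourhood of $0$. Rescaling $z$ multiplies $f_{rs}$ by $\sigma^{r+s}$ with arbitrary $\sigma\neq0$. \epf

We now construct the curves. Take Riemann spheres $X_0,\dots,X_s$ with affine coordinates $k$. Put $K_0(x,y)=1/(x-y)$ if $x,y$ lie on the same sphere, and $K_0=0$ otherwise. A \emph{handle} $(p,q;a,b)$ has two different finite points $p,q$ as its \emph{ends} and two numbers $a,b$ as its \emph{amplitudes}. It consists of two opposite \emph{arrows} $(p,q;a)$ and $(q,p;b)$. For finite $n$ we use only $X_0$ and require $q=\rho^lp$ with $0<l<n$. The handle and its first arrow then have \emph{type} $l$, and the second arrow has type $n-l$.

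\begin{lemma}\label{sew}
Take $h$ handles with pairwise distinct ends which connect all the spheres. For small amplitudes there is a kernel \eqref{K}, holomorphic in the ends and amplitudes, with the following properties.

{\rm(i)} If no amplitude vanishes, it is the Szeg\H o kernel of spectral data of genus $h-s$, with $P=\infty\in X_0$ and $z=1/k$. The curve depends only on the ends and the products $ab$.

{\rm(ii)} Locally uniformly in the ends,
\begin{equation}\label{path}
A_{ij}=\sum p_1^i\,a_1K_0(p_2,q_1)\,a_2\cdots K_0(p_r,q_{r-1})\,a_r\,q_r^j+O(\max|ab|).
\end{equation}
The sum is over all nonempty sequences of arrows $(p_\nu,q_\nu;a_\nu)$ with $p_1,q_r\in X_0$ in which no arrow is immediately followed by its opposite. Handles with $a=b=0$ have no effect on the kernel.

{\rm(iii)} Let $s=0$, and let the set of handles be invariant under multiplication of $p,q,a,b$ by a root of unity $\eta$ of order $N>m$. Then $A_{ij}=0$ for $i+j<m$, and in case {\rm(i)} the rotation $k\mapsto\eta k$ extends to the curve.
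\end{lemma}

{\it Proof.} Choose coordinates $\zeta$ at the ends of each handle: $k-p$ and $k-q$ for $n=\infty$, and $\lambda(k)-\lambda(p)$ with $\lambda=k^n$ for finite $n$. Fix small disjoint discs $|\zeta|\leq r_0$. Put
$$
a'=-a\,\zeta'(p),\quad b'=-b\,\zeta'(q),\quad\mu=a'b',\quad U=\tfrac12\big(\zeta+\sqrt{\zeta^2-4\mu}\,\big)=\zeta+O(\mu).
$$
For small $\mu\neq0$ replace the two discs by the annulus $\{uv=\mu,\ |u+v|\leq r_0\}$. It is glued by $\zeta=u+v$, so that $u=U$ on the circle around $p$ and $v=U$ on the circle around $q$. We get a smooth curve $C$ of genus $h-s$. For finite $n$ the function $\lambda$ extends to the annulus as $\lambda(p)+u+v$.

Define $\CL$ as follows. A section is a function $\varphi$ outside the discs, vanishing at the points $\infty$, together with a function $\chi$ on each annulus. We require $\varphi=\chi$ on the first circle and $\varphi=(u/a')\chi$ on the second. The annulus is a double cover of the $\zeta$-disc, and $a'/u=v/b'$. So $\chi=\varphi_p(\zeta)+(a'/u)\varphi_q(\zeta)$ with unique $\varphi_p,\varphi_q$ holomorphic in the disc. The gluing conditions on the two circles become
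\begin{equation}\label{jump}
\varphi=\varphi_p+\frac{a'}U\varphi_q,\qquad\varphi=\varphi_q+\frac{b'}U\varphi_p ,
\end{equation}
and these make sense for all small $a,b$.

Let $\Phi$ equal $\varphi$ outside the discs and $\varphi_p,\varphi_q$ inside them. Let $H\Phi$ denote the last terms in \eqref{jump}. By Liouville's theorem, $\Phi$ solves \eqref{jump} with a simple pole of residue 1 at an exterior point $y$ if and only if
\begin{equation}\label{int}
\Phi(x)=K_0(x,y)+\frac1{2\pi\sqrt{-1}}\oint K_0(x,k)\,(H\Phi)(k)\,dk,
\end{equation}
where the integral is over all the circles. This is an equation for the inner boundary values of $\Phi$. The Cauchy operator is bounded on $L^2$ and, written in the coordinates $\zeta$, depends holomorphically on the ends. The operator $H$ is small. So the Neumann series gives a unique solution $K(x,y)$, holomorphic in all parameters. Uniqueness gives $H^0(\CL)=0$. By the residue theorem every section of $\omega_C\otimes\CL^{-1}$ vanishes at all the points $y$, so $H^1(\CL)=0$. Hence $\deg\CL=g-1$, and (i) follows.

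Replacing $U$ by $\zeta$ changes the solution by $O(\max|ab|)$. After this replacement, the integral around $p$ equals $e\,K_0(x,p)$ outside that disc, where $e=-a\Phi(q)$. At $x=q$ the integral around $q$ itself is $O(b)$. Therefore
$$
e=aK_0(y,q)+a\sum K_0(\tilde p,q)\,\tilde e+O(ab),
$$
where the sum is over all arrows except the opposite one. Iterating and expanding at $x=y=\infty$ gives (ii).

In (iii) the rotation multiplies $\zeta,a',b',U,u,v$ by one common factor. So it extends to $C$ and preserves \eqref{jump}. By uniqueness $K(\eta x,\eta y)=\eta^{-1}K(x,y)$. Thus $A_{ij}=0$ unless $N$ divides $i+j+1$. \epf

For handles on $X_0$, the part of $A$ linear in the amplitudes is the functional
\begin{equation}\label{Lam}
\Lambda(F)=\sum_{\rm handles}\big(aF(p,q)+bF(q,p)\big).
\end{equation}
Write $J=(J_1,J_2)$, where $J_1$ consists of the $f_{1s}$. By \eqref{lin} we regard $J_2$ as a functional on the $d$-dimensional space $E$ spanned by the $F_{rs}$ with $r\geq2$, $s<n$, $r+s\leq m$.

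To control $J_1$ we introduce small parameters $c$. For $n\leq m$ we use $\lambda=k^n+c_2k^{n-2}+\dots+c_n$ in the construction above. We put $z=\lambda^{-1/n}$ and let $q$ be the root of $\lambda(q)=\lambda(p)$ near $\rho^lp$. For KP we simply put $1/z=k+\sum_{w=2}^mc_wk^{1-w}$. Without handles $J_2=0$, and by \eqref{change} the map $c\mapsto J_1=J_1^0(c)$ is triangular and invertible, with $J_1^0(0)=0$. So if all amplitudes are multiplied by $\ep\to0$, then
\begin{equation}\label{limit}
(J_1,\ J_2/\ep)\longrightarrow\big(J_1^0(c),\ \Lambda|_E+O(c)\big).
\end{equation}

{\it Proof} of Theorem \ref{T1}. \emph{Upper bounds.} Let $(Y_1,Y_2)$ be the given jet. If $Y_2=0$, genus 0 suffices. Otherwise let $Y$ be the nonzero homogeneous component of $Y_2$ of least weight $w$. Rescale the jet as in Lemma \ref{scale}, with $\sigma\to0$, and put $\ep=\sigma^w$. Then $(Y_1,Y_2/\ep)\to(0,Y)$. By \eqref{limit} it is enough to find a regular solution of $\Lambda|_E=Y$ in which no amplitude vanishes. We take $g$ handles with ends $p_\nu$ and $q_\nu=\rho p_\nu$, where the $p_\nu$ are distinct positive numbers.

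Let $n=2$ and $g=\lfloor(m-1)/2\rfloor$. Then $\Lambda|_E$ is given by the moments $\sum_\nu\big(a_\nu p_\nu^r+b_\nu(-p_\nu)^r\big)$ with $2\leq r\leq m-1$. The moments with $2\leq r\leq2g+1$ can be prescribed freely, and $2g+1\geq m-1$. We make all of them vanish except the one with $r=w-1$. The amplitudes are then nonzero multiples of the coefficients of $X^{w-3}$ in the Lagrange polynomials $(X\pm p_\nu)\prod_{\mu\neq\nu}(X^2-p_\mu^2)$. These coefficients are not zero.

Let $n=3$ and $g=m-2$. The moments $\sum a_\nu p_\nu^r$ and $\sum b_\nu q_\nu^r$, $2\leq r\leq m-1$, are coordinates on the space of amplitudes. By \eqref{lines} the map to $E^*$ is onto. Its kernel is a line, since $d=2g-1$. A nonzero kernel vector has both moments with $r=2$ nonzero and all others zero. Its amplitudes are nonzero multiples of constant terms of Lagrange polynomials, so none vanishes. Adding a generic multiple of it to any solution gives the solution we need.

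\emph{Lower bounds.} The span of the series $k^j-\rho^jk^{j-m}$, $j\geq0$, is invariant under multiplication by $k^n$. Its tau-function $\tau$ has $A_{ij}=0$ in weights below $m$, and $\langle A,F\rangle=F(1,\rho)$ for forms $F$ of degree $m-1$.

Suppose that data of genus $g$ approximate $\tau$ to order $m$. Regard them as KP data, and change the parameter and the linear terms so that $f_{0s}=f_{1s}=0$ in weights below $m$. The terms of $[\log\tau_C]_m$ of degree at least 3 all have weight $m$, so they do not change. Now $\tau_C$ has $A_{ij}=0$ in weights below $m$, and $\langle A,F\rangle=F(1,\rho)$ for forms of degree $m-1$ divisible by $(q-p)^2$. Taking $F=p^{m-1-r}(p^\nu-q^\nu)(p^{r-\nu}-q^{r-\nu})$, we find
$$
\psi_0\psi_r-\psi_\nu\psi_{r-\nu}=-(1-\rho^\nu)(1-\rho^{r-\nu})k^{r-m}+O(k^{r-m-1}),\qquad0<\nu<r<m .
$$
These are sections of $\CL^2(P)$. This bundle has degree $2g-1$, so $h^0(\CL^2(P))=g$. For $n=2$ take $\nu=1$ and all even $r$. For $n=3$ take all $r=2,\dots,m-1$, with $\nu=2$ if $r\equiv1\bmod3$ and $\nu=1$ otherwise. The resulting sections have distinct orders at $P$. Hence $g\geq\lfloor(m-1)/2\rfloor$ and $g\geq m-2$ respectively. \epf

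For the generic lower bound we need to know that the quadratic terms are mostly determined by the higher ones.

\begin{lemma}\label{quad}
If $\partial_1^3\log\tau(0)\neq0$ and spectral data approximate $\tau$ to order $m$, then $\tau$ and $\tau_C$ have the same $f_{1s}$ for $s\leq m-4$.
\end{lemma}

{\it Proof.} Suppose that the first difference is in $f_{1,w-1}$, where $2\leq w\leq m-3$. Make all $f_{0s}$ and $f_{1s}$ agree through weight $m$ by a change \eqref{change} with $c\neq0$ and a change of linear terms. Among the terms of $\log\tau_C$ of degree at least 3 and weight at most $w+3$, exactly one changes, namely $t_1^2t_{w+1}$. So the two functionals $A$ now agree in weights below $w+3$. By \eqref{lin}, their difference in weight $w+3$ vanishes on the multiples of $(q-p)^3$. It also vanishes on $(q^2-p^2)(q^w-p^w)$, which corresponds to $t_1t_2t_w$. These forms span all multiples of $(q-p)^2$, including $F_{2,w+1}$. Thus the coefficients of $t_1^2t_{w+1}$ agree, a contradiction. \epf

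{\it Proof} of Theorem \ref{T2}. The two values in the theorem are $\lceil d/3\rceil$ and $\lceil d/4\rceil$. The jet of a Szeg\H o kernel depends algebraically on $C,P,\CL$ and a finite jet of $z$. So the jets attained in a given genus form a constructible set.

\emph{Lower bounds.} For finite $n$ the data depend on $2g+n-1$ branch points and $g$ parameters of $\CL$. By Lemma \ref{quad} they must reproduce all $d+n-1$ components of a generic jet. Hence $3g\geq d$. For KP they must reproduce $J_2$ and the $f_{1s}$ with $s\leq m-4$, and $g\geq1$. These $d+m-4$ numbers depend only on $(C,P,\CL)$ and the first $m-2$ Taylor coefficients of $z$. That makes $4g+m-4$ parameters, so $4g\geq d$.

\emph{Upper bounds.} By \eqref{limit} it suffices to show that $\Lambda|_E$, as a function of the ends and amplitudes of $g$ handles, is generically a submersion. For KP the space $E$ consists of all $(q-p)^2G$ with $\deg G\leq m-3$. For finite $n$ the same holds after restriction to the lines \eqref{lines}, since both restricted spaces have dimension $d$. Put
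$$
x=p+q,\qquad y=(q-p)^2,\qquad\xi=(q-p)\frac{a-b}{a+b},
$$
and write $G=G_0(x,y)+(q-p)G_1(x,y)$. A handle contributes $(a+b)\,y\,\widehat G(x,y,\xi)$ to $\Lambda$. Here $\widehat G=G_0+\xi G_1$ runs over the span of
\begin{equation}\label{mon}
x^\alpha y^\beta\xi^\gamma,\qquad\alpha+2\beta+\gamma\leq m-3,\quad\gamma\in\{0,1\}.
\end{equation}
We must show that $\widehat G$ is determined by its values and first derivatives at $g$ suitable points. For finite $n$ the points lie on the surfaces corresponding to the types, and both $\widehat G$ and the derivatives are taken on these surfaces.

We identify monomials with lattice points. Form the matrix whose columns are the monomials and whose rows are the values and logarithmic derivatives at the chosen points. One point gives full column rank on any affinely independent set of monomials. If some of the points are moved by a one-parameter subgroup of the torus, each minor in their rows is multiplied by the character of its columns. So in the Laplace expansion along these rows, a term whose columns have strictly the largest weight cannot cancel.

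\emph{Finite $n$.} Handles of type $l<n/2$ fill an open part of the surface $S_l$: $y=c_lx^2$, where $c_l=-\tan^2(\pi l/n)$. On it we use the coordinates $X=x$ and $\xi$. For even $n$ there is also $S_{n/2}$: $x=0$, with coordinates $X=y$ and $\xi$. Put $P_l=\prod_{i<l}(y-c_ix^2)$. For each $l\leq n/2$ form the list
$$
P_l,\quad P_l\xi,\quad P_lX,\quad P_lX\xi,\quad P_lX^2,\ \dots,
$$
continued as far as \eqref{mon} allows. The lists have $d$ members in all, so it is enough to show that the corresponding columns are independent. On $S_l$ the later lists vanish. The $l$-th list, and the polynomials $P_i$, $P_i\xi$ with $i<l$, restrict to nonzero multiples of distinct monomials.

Treat the lists in order. Put the leftover from the previous step in front of the $l$-th list, remove triples from the end, and give each triple a point of $S_l$. At most two members are left over. A nonempty final leftover gets one more point on the last surface. This uses $\lceil d/3\rceil$ points.

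For $l<n/2$ the $l$-th list has length $2m-1-4l$. So the sizes of the leftovers repeat one of the patterns $(1,1,0)$, $(2,0,0)$, $(0,2,0)$. It follows that a leftover which is carried forward is $\{P_i\}$ or $\{P_i,P_i\xi\}$. Hence every triple contains both powers of $\xi$ and is affinely independent. Take the points in the order of their assignment. The triple of each point is lexicographically highest in $(X,\xi)$ among the remaining columns which do not vanish on its surface. Successive Laplace expansions give a nonzero minor of order $d$.

\emph{KP.} Call a set $\Sigma$ of Laurent monomials \emph{good} if $\lceil|\Sigma|/4\rceil$ generic points give full column rank. By the Laplace expansion, $\Sigma$ is good if a plane cuts it into two good sets, one of cardinality divisible by 4.

Use the coordinates $j=2\beta+\gamma$, $e=\alpha+j+1$ and $\gamma$. The set \eqref{mon} then consists of layers $e=1,\dots,K$, where $K=m-2$. Layer $e$ is a plane zigzag with the points $j=0,\dots,e-1$, and no three consecutive points of it are collinear. Three non-collinear points of one layer and a point of another are affinely independent. So are two non-parallel pairs from different layers.

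First cut off $\{1,x,\xi,y\}$, that is, layers 1 and 2 and the point $j=2$ of layer 3. This settles $K\leq3$. Let $r_e$ be the number of points left in layer $e$, so that $r_3=2$. For $e=3,\dots,K-2$ proceed as follows. Split the remainder of layer $e$, in order of increasing $j$, into triples and at most one shorter group at the end. Complete the groups to quadruples by successive points of layer $e+1$, starting from $j=0$. If the last group is a pair parallel to the pair $j,j+1$ which completes it, use $j,j+2$ instead.

This step uses $4\lceil r_e/3\rceil-r_e\leq(e+8)/3$ points of layer $e+1$. Thus $r_4,\dots,r_7=2,3,5,4$ and $3r_{e+1}\geq2e-5$. So $3r_e\geq e+1$ for all $e$, and the required points always exist. In the new remainder, no three consecutive points are collinear. The points taken from layer $e+1$ form initial segments of the lines $\gamma=0$ and $\gamma=1$, so a plane separates the union of the quadruples from all later points. Within this union, the quadruples are separated by planes parallel to the $\gamma$-axis.

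There remain $r=r_{K-1}$ points and layer $K$. Extend this layer to $K'$ points by adding at most three points with $j<0$, so that 4 divides $r+K'$. Since $r\leq K\leq3r$, also $r\leq K'\leq3r$. Hence the two layers split, from left to right, into quadruples of shapes $3+1$ and $1+3$ and at most one of shape $2+2$, which we put last. If it occurs, then $r\geq3$, and its pairs are $j=K-3,K-2$ and $j=K-2,K-1$. They are not parallel. So the set \eqref{mon} is good. \epf

The configurations used for Theorem \ref{T3} will at first have coinciding ends. One extra handle separates them.

\begin{lemma}\label{sep}
Consider handles on $X_0$, either unconstrained or all of one type. Let $\Lambda'$ be the restriction of \eqref{Lam} to a finite-dimensional space. Suppose that $\Lambda'=R$ has a regular solution with nonzero amplitudes. Then, with one more handle, it has a regular solution with nonzero amplitudes whose ends are pairwise distinct and avoid a given finite set.
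\end{lemma}

{\it Proof.} The unwanted coincidences at the given solution $x_0$ define finitely many hyperplanes $x_0+H_i$ in the parameter space. Choose a right inverse $S$ of $d\Lambda'(x_0)$ whose image lies in no $H_i$. The contributions of a single handle form an irreducible set which spans the target. So a generic such contribution $v$ has $Sv\notin H_i$ for all $i$. Add this handle with its amplitudes multiplied by a small $\ep\neq0$. By the implicit function theorem it is compensated by moving $x_0$ to $x_0-\ep Sv+O(\ep^2)$. \epf

{\it Proof} of Theorem \ref{T3} for KP. We find a regular solution of $\Lambda=R$ for a matrix $R$ of rank two, and then cancel $R$ with $O(m)$ further handles.

\emph{Step 1.} Let $M=\lceil m/2\rceil$. The indices $i+j<m$ are covered by the blocks $\{2I,2I+1\}\times\{2I',2I'+1\}$ with $I+I'<M$. Put $\ell_I(i)=2Ii-2I^2-I$. Since $\ell_{I+1}(i)-\ell_I(i)=2i-4I-3$, the maximum $v(i)=\max_I\ell_I(i)$ is attained only at $I=\lfloor i/2\rfloor$. For large $T$ set
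$$
R_{ij}=T^{v(i)+v(j)}\big(2(-1)^j+(-1)^i\big).
$$
For each block with $I<I'$ take two handles, and for each with $I=I'$ take one, of the form
$$
\big(T^{2I}p,\ T^{2I'}q;\ T^{\ell_I(0)+\ell_{I'}(0)}a,\ T^{\ell_I(0)+\ell_{I'}(0)}b\big).
$$
This makes $M(M+1)/2$ handles. Divide the equation $\Lambda(p^iq^j)=R_{ij}$ by $T^{v(i)+v(j)}$ and let $T\to\infty$. In the limit the first arrow of a handle contributes only to its own block, and the second only to the transposed block. So the system splits.

For $I<I'$ the limit equations are solved by $(p,q;a,b)=(1,-1;2,1)$ and $(-1,1;1,2)$. After $p^{2I}q^{2I'}$ is absorbed into the amplitudes, their left side is the tensor
$$
\sum_{\nu=1,2}(1,p_\nu)\otimes(1,q_\nu)\otimes(a_\nu,b_\nu).
$$
In each factor the two vectors form a basis. The tangent spaces of the two summands are therefore spanned by complementary quadruples of basis tensors, and the solution is regular. For $I=I'$ the left side is $\big(a+b,\ ap+bq,\ aq+bp,\ (a+b)pq\big)$. It determines $a+b$, $p+q$, $pq$ and $(a-b)(p-q)$, so the solution $(1,-1;2,1)$ is regular. Fix a large $T$ and apply Lemma \ref{sep}.

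\emph{Step 2.} The matrix $-R$ is a sum of two matrices of the form $(\phi_i\phi'_j)$. For each of them take a new sphere with distinct points $u_1,\dots,u_m$ near 0 and $v_1,\dots,v_m$ near 1. Take also $2m$ new points $p_\nu,q_\nu\in X_0$. Solve
$$
\sum a_\nu p_\nu^i=\phi_i,\qquad\sum a'_\nu q_\nu^j=\phi'_j\qquad(i,j<m),
$$
and perturb the solution slightly so that no entry vanishes. Attach the handles $(p_\nu,u_\nu;\ep a_\nu,\ep^2)$ and $(v_\nu,q_\nu;\ep a'_\nu,\ep^2)$. Multiply the amplitudes of Step 1 by $\ep^2$.

All products $ab$ are $O(\ep^3)$. The terms of order $\ep^2$ in \eqref{path} come from single arrows of Step 1 and from the pairs of arrows $p_\nu\to u_\nu$, $v_\mu\to q_\mu$. There are no terms of lower order. Since $K_0(v_\mu,u_\nu)$ is close to 1,
$$
A_{ij}=\ep^2\big(\Lambda(p^iq^j)-\tilde R_{ij}+O(\ep)\big),\qquad i+j<m,
$$
with $\tilde R$ as close to $R$ as we wish. So these $A_{ij}$, and hence the jet, have a regular zero. The genus is
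$$
\frac{M(M+1)}2+1+4m-2\leq\frac{m^2}8+\frac{9m}2,
$$
and Lemma \ref{scale} applies. \epf

{\it Proof} of Theorem \ref{T3} for $4\leq n<\infty$. Extra spheres are no longer available. Their role is taken by deformations of a symmetric curve.

\emph{Step 1: the family.} Choose $N\equiv1\bmod n$ with $m<N\leq m+n$. Let $p_\nu$ run over the $N$-th roots of unity, and put $q_\nu=\rho p_\nu$ and $a_\nu=b_\nu=(1-\rho)p_\nu/N$. The $N$ \emph{basic} handles $(p_\nu,q_\nu;\ep a_\nu,\ep^{n-1}b_\nu)$ have distinct ends, because $q_\nu^N=\rho$. By Lemma \ref{sew}(iii) they give $A_{ij}=0$ for $i+j<m$.

Shift $p_\nu,a_\nu,b_\nu$ by $\delta\dot p_\nu,\delta\dot a_\nu,\delta\dot b_\nu$. Add further handles $(p,\rho^lp;\delta\ep^la,\delta\ep^{n-l}b)$ of types $2\leq l\leq n/2$. Every arrow of type $l$ now carries the factor $\ep^l$. The remainder in \eqref{path} is $O(\ep^n)$, and by Cauchy's estimate so is its derivative in $\delta$.

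\emph{Step 2: the derivative at $\delta=0$.} Put
$$
w=i+j+1\leq m,\quad u=\rho^{-i},\quad v=\rho^j,\quad\kappa=u/v=\rho^{1-w},\quad(l)_\kappa=1+\kappa+\dots+\kappa^{l-1}.
$$
Partial fractions give
$$
\alpha(x):=\sum_\nu\frac{a_\nu p_\nu^i}{x-q_\nu}=\frac{(1-\rho)ux^i}{x^N-\rho},\qquad
\beta(x):=\sum_\nu\frac{a_\nu q_\nu^j}{p_\nu-x}=\frac{(1-\rho)vx^j}{1-x^N}.
$$
In particular $\alpha(p_\nu)=up_\nu^i$ and $\beta(q_\nu)=vq_\nu^j$.

The sequences of arrows of type 1 in \eqref{path} sum to $S={\bf p}^T{\cal M}{\bf q}$, where
$$
{\bf p}=(p_\nu^i),\quad{\bf q}=(q_\nu^j),\quad{\cal M}=\big((\ep D)^{-1}-B\big)^{-1},\quad D={\rm diag}(a_\nu),\quad B_{\nu\mu}=\frac1{p_\mu-q_\nu}.
$$
At $\delta=0$ we have ${\bf p}^T{\cal M}=\ep{\bf p}^TD/(1-\ep u)$ and ${\cal M}{\bf q}=\ep D{\bf q}/(1-\ep v)$. Put $\Delta_w=\sum\dot a_\nu p_\nu^{w-1}$ and $\Pi_w=\sum a_\nu p_\nu^{w-2}\dot p_\nu$. Then
\begin{align*}
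{\bf p}^TD\dot BD{\bf q}&=\sum_\nu a_\nu\big(q_\nu^j\alpha'(p_\nu)\dot p_\nu+p_\nu^i\beta'(q_\nu)\dot q_\nu\big)\\
&=v\Pi_w\Big(u\Big(i-\frac N{1-\rho}\Big)+v\Big(j+\frac{N\rho}{1-\rho}\Big)\Big).
\end{align*}
Differentiating the three factors of $S$, we obtain
$$
\dot S=\frac{\ep v\,i\,\Pi_w}{1-\ep v}+\frac{\ep v\,j\,\Pi_w}{1-\ep u}+\frac{\ep v\Delta_w+\ep^2{\bf p}^TD\dot BD{\bf q}}{(1-\ep u)(1-\ep v)}
=\frac{\ep vX_w+(\ep v)^2Y_w}{(1-\ep v)(1-\kappa\ep v)},
$$
where
$$
X_w=\Delta_w+(w-1)\Pi_w,\qquad Y_w=N\,\frac{\rho-\kappa}{1-\rho}\,\Pi_w .
$$
Since $N>m$, all $X_w$, and all $Y_w$ with $n\nmid w$, can be prescribed freely. For $n\mid w$ we have $Y_w=0$.

Modulo $\ep^n$, an arrow of type $n-1$ occurs only alone. These arrows contribute $(\ep v)^{n-1}Z_w$, and the $Z_w$ can be prescribed freely by means of the $\dot b_\nu$. An additional arrow of type $l$, with arrows of type 1 before and after it, contributes
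$$
\ep^la\Big(p^i+\frac{\ep\alpha(p)}{1-\ep u}\Big)\Big(q^j+\frac{\ep\beta(q)}{1-\ep v}\Big)=(\ep v)^lap^{w-1}\big(1+O(p^{-N})\big).
$$
Here the last factor is a power series in $\ep v$ whose coefficients depend on $i,j$ only through $w$.

Now take $\delta=\ep^n$. We get
$$
A_{ij}=\delta\Big(\sum_{l=1}^{n-1}\ep^l\rho^{lj}\,\Xi_l(w)+O(\ep^n)\Big)
$$
with $\Xi_l(w)$ independent of $\ep$. By \eqref{lin} and \eqref{lines}, $J=\delta\big(\pi((\ep^l\Xi_l)_l)+O(\ep^n)\big)$ for a fixed surjective linear map $\pi$. Lifting the remainder by a right inverse of $\pi$ gives $J=\delta\,\pi\big((\ep^l(\Xi_l+O(\ep)))_l\big)$. So it is enough to find a regular zero of $\Xi$.

Multiply the additional ends by $T$ and the parameters $X_w,Y_w,Z_w$ by $T^{w-1}$. As $T\to\infty$, the function $T^{1-w}\Xi_l(w)$ tends to
$$
(l)_\kappa X_w+(l-1)_\kappa Y_w+\delta_{l,n-1}Z_w+\sum ap^{w-1},
$$
where the sum is over the additional arrows of type $l$. The equations with $l=1$ and $l=n-1$ are solved regularly by $X_w=0$ and a choice of $Z_w$. It remains to find, for one admissible $Y$, a regular solution of
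\begin{equation}\label{red}
\sum_{{\rm type}\ l}ap^{w-1}=-(l-1)_\kappa Y_w,\qquad2\leq l\leq n-2,\quad1\leq w\leq m .
\end{equation}

\emph{Step 3: solution of \eqref{red}.} Let $G$ be the multiple of $n$ with $m/3<G\leq m/3+n$, and let $c\neq0$ be small. Put
$$
Y_w=-\sum_{p^{2G}=1}(1+cp^{G-1})p^{w-1},\qquad a_l(p)=l-1+c\,(l-1)_{1/\rho}\,p^{G-1}.
$$
The first part of $Y_w$ vanishes unless $w\equiv1\bmod n$, and then $\kappa=1$. The second vanishes unless $w\equiv2\bmod n$, and then $\kappa=1/\rho$. So $Y$ is admissible, and \eqref{red} is solved by the arrows $(p,\rho^lp;a_l(p))$ with $p^{2G}=1$. They pair up into $(n-3)G$ handles with nonzero amplitudes.

To check regularity, suppose that polynomials $F_1,F_2$ of degree less than $m$ define a linear relation among the differentials of the equations for $l$ and $n-l$. For $l=n/2$ take $F_1=F_2$. Varying the amplitudes gives
$$
F_1(p)=(p^{2G}-1)h_1(p),\qquad F_2(\rho^lp)=(p^{2G}-1)h_2(p),\qquad\deg h_1,\deg h_2\leq G-2 .
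$$
Varying the ends gives $a_l(p)h_1(p)+a_{n-l}(\rho^lp)h_2(p)=0$ for $p^{2G}=1$. This means that $pH_1+cp^GH_2$ vanishes at these $2G$ points, where
$$
H_1=(l-1)h_1+(n-l-1)h_2,\qquad H_2=(l-1)_{1/\rho}\,h_1+\rho^{-l}(n-l-1)_{1/\rho}\,h_2 .
$$
This polynomial has degree less than $2G$, and its two parts have no monomial in common. Hence $H_1=H_2=0$. The determinant of this system for $h_1,h_2$ is a nonzero multiple of
$$
(l-1)\sin\frac{(l+1)\pi}n+(n-l-1)\sin\frac{(l-1)\pi}n>0 .
$$
So $F_1=F_2=0$, and the solution is regular.

Apply Lemma \ref{sep} to the types $2\leq l\leq n/2$ in turn. Then fix $T$ large, and finally $\ep$ small. The jet has a regular zero in genus at most
$$
N+(n-3)G+\frac n2\leq\frac{nm}3+n^2,
$$
and Lemma \ref{scale} applies. \epf

{\it Proof} of Theorem \ref{T4}. Let $n$ be finite, and let $N$ be the least integer greater than $m$ and prime to $n$. For each $0<l<n$ and each root of $p^N=l^N$ take the handle $(p,\rho^lp;\ep a,\ep^2p^2/a)$, with its own parameter $a$. The ends are distinct. The curve has genus $(n-1)N$ and does not depend on the parameters $a$.

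At $a=p$ the jet vanishes by Lemma \ref{sew}(iii). As $\ep\to0$, the map $J/\ep$ tends to a linear function of the $a$'s. This function is onto, by \eqref{lines} and the Vandermonde determinant. So for a fixed small $\ep$ all small jets are attained on one curve.

Take the circles around the points $p$ as $a$-cycles. The rotation of order $N$ permutes them, so it preserves the normalized bidifferential. Hence $\gamma_{ij}=0$ for $i+j\leq m$. The claim follows from \eqref{tauC} by rescaling the times. For KP use $n=m$ and $N=m+1$; the jet then has the same components as for $n=\infty$. \epf

\section{Examples}

\subsection{An extremal solution of KdV}

Let $n=2$, $x=t_1$, $u=\partial_x^2\log\tau$ and $L=\partial_x^2+2u$. Consider a finite-gap solution whose spectral curve has arithmetic genus $g$ and may be singular, as in \cite{Du}. It satisfies a Novikov equation \cite{No}
\begin{equation}\label{nov}
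R_{g+1}[u]+c_1R_g[u]+\dots+c_gR_1[u]+c_{g+1}=0 .
\end{equation}
Here $R_i={\rm res}\,L^{i-1/2}$ is a differential polynomial of weight $2i$ which contains $u^{(2i-2)}$ and $u^i$ with nonzero coefficients.

Take the initial value $x^{m-2}$. An approximation of order $m$ has the form $u={\rm const}+x^{m-2}+O(x^{m-1})$. The derivative of \eqref{nov} is an equation of order $2g+1$ satisfied by all constants. If $2g<m-2$, then $u$ has the Cauchy data of a constant solution, which is impossible. So the bound $\lfloor(m-1)/2\rfloor$ of Theorem \ref{T1} cannot be lowered by admitting singular curves.

\subsection{The Witten--Kontsevich tau-function}

Here the initial value is $x$. For $u={\rm const}+x+O(x^{m-1})$, the left side of \eqref{nov} is a polynomial of degree exactly $g+1$ plus $O(x^{m-1-2g})$. Hence any approximation of order $m$ has $m\leq3g+2$.

For $g=3$ equality is attained by the polynomial Lax matrix
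$$
W(\lambda)=\begin{pmatrix}-\frac12\lambda^2&\lambda^3-\frac{15}4\\[3pt]\lambda^4-\frac{21}4\lambda&\frac12\lambda^2\end{pmatrix},
\qquad-\det W=\lambda^7-\frac{35}4\lambda^4+\frac{315}{16}\lambda .
$$
The seven roots are distinct, so the spectral curve is smooth. We have
$$
\frac1{\lambda^3}\Big(1+\frac{35}{8\lambda^3}\Big)W=
\begin{pmatrix}-\frac1{2\lambda}-\frac{35}{16\lambda^4}&1+\frac5{8\lambda^3}+O(\lambda^{-6})\\[4pt]\lambda-\frac7{8\lambda^2}+O(\lambda^{-5})&\frac1{2\lambda}+\frac{35}{16\lambda^4}\end{pmatrix}.
$$
This agrees with the matrix resolvent of the Airy operator \cite[Section 3.2]{Du} in all coefficients of weight at most 11. By \cite[Section 1]{Du}, the logarithmic derivatives of $\tau$ of order at least two are graded polynomials in these coefficients, and the scalar factor does not affect them. So the least genus for the Witten--Kontsevich tau-function is exactly 3 for $m=9,10,11$. The truncation in \cite{Du} uses genus 4 for $m=9$.

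\end{document}
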